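\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Board}{\mathcal{B}}
\newcommand{\eps}{\emptyset}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[Decomposing interval orders naturally]{Decomposing interval orders
  naturally\\ as unrestricted pairs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We introduce interlocked matrices and give an explicit bijection from
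  interval orders to these matrices. The bijection commutes with
  relabeling and turns duality into transposition. It decomposes an
  interval order, labeled or unlabeled, into an arbitrary pair of
  permutations of equal length and a placement of its elements on a
  board determined by the pair. Duality swaps the two permutations. This
  improves on the decomposition of labeled interval orders due to
  Claesson and Hannah, and it answers a question of Andrews and
  Jel\'inek. We also show that no bijection of this kind commutes with
  restriction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Much of what is known about counting interval orders rests on
cancellation. Claesson and Hannah~\cite{CH} used a sign reversing
involution to put the labeled interval orders on $[n]$ in bijection with
$$\{(\pi,\tau)\in\sym_n\times\sym_n : A(\tau)\subseteq D(\pi)\},$$
and also with the set defined by the opposite inclusion. Here $A(\tau)$
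denotes the ascent bottoms of $\tau$ and $D(\pi)$ the descent positions
of $\pi$. Claesson~\cite{C} has recently found an involution that commutes
with relabeling, thereby lifting the underlying generating function to an
identity of virtual species.

The decomposition into permutations has three limitations. It depends on
the order of the labels, and so does not descend to unlabeled interval
orders. It gives the two permutations different roles, and so hides the
duality of posets. Finally, each permutation constrains the other.

In this paper we give a decomposition that has none of these limitations
and uses no cancellation. We encode an interval order as a word of
endpoints and define a reversible step that removes some minimal and some
maximal elements. Recording when each element becomes minimal, and when
it becomes maximal, produces a square matrix, from which two permutations
can be read. To every pair $\sigma,\tau\in\sym_m$ we attach a board
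$\Board(\sigma,\tau)\subseteq[0,m]^2$. It has $2m$ distinguished cells,
called tips, and
$$d=d(\sigma,\tau)=m+1+\inv\sigma+\inv\tau$$
other cells. Our main result, Theorem~\ref{thm-main}, is an explicit
bijection from the interval orders on any finite set $U$ to
$$\bigcup_{m\geq0}\bigl\{(\sigma,\tau,f) : \sigma,\tau\in\sym_m,\
  f\colon U\to\Board(\sigma,\tau)\text{ covers every tip}\bigr\}.$$
It commutes with relabeling, duality swaps $\sigma$ and $\tau$, and the
minimal, maximal and indistinguishable elements can all be read off
directly. In particular, the numbers of labeled and of unlabeled interval
orders on $n$ points are
$$\sum_{m\leq n/2}\ \sum_{\sigma,\tau\in\sym_m}
  (2m)!\,h_{n-2m}(d,d+1,\dots,d+2m)
  \quad\text{and}\quad
  \sum_{m\leq n/2}\ \sum_{\sigma,\tau\in\sym_m}\binom{n+d-1}{n-2m},$$
where $h_k$ is the complete homogeneous symmetric polynomial.

These counts, and with them the mere existence of a bijection commuting
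with relabeling, can also be extracted from an identity that Andrews and
Jel\'inek~\cite{AJ} proved analytically. What is new is the bijection
itself and the structure it exhibits. Andrews and Jel\'inek asked for
combinatorial proofs of that identity and its companions, and
Section~\ref{sec-AJ} supplies them. One might further hope that deleting
an element from the board always corresponds to deleting it from the
order. Section~\ref{sec-restriction} shows that this is impossible for
any bijection with the properties above.

\subsection{Background}

An \emph{interval order} is a poset whose elements can be represented by
closed real intervals so that $x<y$ precisely when the interval of $x$
ends before that of $y$ begins. By a theorem of Fishburn~\cite{F}, the
finite interval orders are the $(2+2)$-free posets.

Bousquet-M\'elou et al.~\cite{BCDK} enumerated the unlabeled interval
orders and Claesson et al.~\cite{CDK} the labeled ones, in both cases by
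a series of Zagier~\cite{Z}. Claesson~\cite{C} showed that both results
come from the identity
\begin{equation}\label{eq-virtual}
  \I=\sum_{m\geq0}\prod_{i=1}^m\bigl(1-E^{-i}\bigr)
\end{equation}
of virtual species, where $\I$ is the species of interval orders and $E$
that of sets.

Jel\'inek~\cite{J}, building on Haxell et al.~\cite{HMT}, obtained
refined generating functions by splitting the last column of the
triangular matrix that encodes an interval order. He adapted the method
to self-dual interval orders, and Yan and Xu~\cite{YX} gave bijective
proofs of some of the consequences. Jel\'inek's recursion is the closest
precursor of our construction. It contains a subtraction, which our step
avoids by working at both ends of the order at once.

Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Using the Rogers--Fine
identity, Andrews and Jel\'inek~\cite{AJ} proved that, as power series in
$p-1$ and $q-1$,
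\begin{alignat}{2}
  \sum_{n\geq0}(\tfrac1p;\tfrac1q)_n
  &=\sum_{n\geq0}pq^n(p;q)_n(q;q)_n
  &&=\sum_{n\geq0}(\tfrac pq)^{n+1}(\tfrac1q;\tfrac1q)_n,\label{eq-AJ1}\\
  \sum_{n\geq0}(-1)^n(\tfrac1p;\tfrac1q)_n
  &=\sum_{n\geq0}pq^n(p;q)_n(-q;q)_n
  &&=\sum_{n\geq0}(\tfrac qp)^n(p;q^2)_n.\label{eq-AJ2}
\end{alignat}
For $p=q$ the equality of the outer members of \eqref{eq-AJ2} had been
conjectured by Bala, and it was proved independently by Bringmann et
al.~\cite{BLR}. The equality of the outer members of \eqref{eq-AJ1} was
already known combinatorially~\cite{KR,L,Y}. The closing problem
of~\cite{AJ} asks for combinatorial proofs of the others, and we know of
no earlier answer.

\section{Terminology and preliminaries}\label{sec-terminology}

We write $[m]=\{1,\dots,m\}$ and $[0,m]=\{0,1,\dots,m\}$. All posets are
finite.

\subsection{Posets}

The sets of minimal and maximal elements of $P$ are $\min P$ and
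$\max P$, and an element that lies in both is \emph{isolated}. The dual
of $P$ is $P^*$, and $P-V$ is the order induced on the elements outside
$V$. Two elements are \emph{twins}, or indistinguishable, if they have
the same strict downset and the same strict upset. Equivalently, the
transposition that exchanges them is an automorphism. A poset in which
distinct elements are never twins is \emph{primitive}.

\subsection{Permutations}

For $\sigma\in\sym_m$ and $t\in[m]$ let
$$e_t(\sigma)=|\{s<t:\sigma(s)>\sigma(t)\}|.$$
The map $\sigma\mapsto(e_1(\sigma),\dots,e_m(\sigma))$ is a bijection
from $\sym_m$ to the set $\prod_{t=1}^m[0,t-1]$ of inversion tables. The
sum of the entries is the number of inversions, $\inv\sigma$. We have
$e_t(\sigma)=t-1$ exactly when $\sigma(t)$ is a left-to-right minimum.

\subsection{Natural bijections}

A family of bijections, one for each finite set $U$ of labels, is
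\emph{natural} if it commutes with every relabeling $U\to V$. In other
words, it is an isomorphism of species~\cite{BLL}. A natural bijection
preserves automorphism groups and induces a bijection on unlabeled
structures. The species of nonempty sets is $E_+$, and $E^t-1$ is the
species of maps from a nonempty set to a fixed $t$-element set.

\section{Endpoint words and interval orders}\label{sec-words}

Removing elements from an order exposes new minimal and maximal elements.
To undo the removal we have to remember which elements were extremal
beforehand.

\begin{definition}
  A \emph{marked order} on $U$ is a triple $(P,X,Y)$, where $P$ is an
  interval order on $U$ and $X\subseteq\min P$ and $Y\subseteq\max P$ are
  disjoint. Its dual is $(P^*,Y,X)$. It is \emph{tight} if $X=\min P$ and
  $Y=\max P$. It is \emph{proper} if no element of $X\cup Y$ is isolated.
\end{definition}

Tight marked orders are the same thing as interval orders without
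isolated elements, and they are proper. We always write
$Z=U\setminus(X\cup Y)$. The \emph{type} of an element is the one of
$X$, $Y$, $Z$ that contains it.

Give each $y\in Y\cup Z$ an \emph{opener} $y^-$ and each $x\in X\cup Z$ a
\emph{closer} $x^+$. A \emph{word} is an arrangement of these letters in
which $z^-$ precedes $z^+$ for every $z\in Z$, considered up to exchanging
adjacent openers and exchanging adjacent closers. Thus a word is a
sequence of nonempty \emph{blocks}, which are alternately sets of openers
and sets of closers. Given a word, declare that $x<y$ if the letters
$x^+$ and $y^-$ both exist and occur in that order.

The next lemma is a variant of the usual encoding of interval orders by
triangular matrices~\cite{DJK}.

\begin{lemma}\label{lem-words}
  For fixed $X$, $Y$ and $Z$, this rule is a bijection from words to
  marked orders $(P,X,Y)$. It has the following properties.
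  \begin{enumerate}
  \item Erasing the letters of some elements gives the order induced on
    the rest. Reversing the word and exchanging the signs gives the dual.
  \item Two elements of the same type are twins if and only if their
    letters lie in the same blocks.
  \item The marked order is tight if and only if the word neither begins
    with an opener nor ends with a closer.
  \item The marked order is proper if and only if the first block
    contains no opener from $Y$ and the last block contains no closer
    from $X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given a word, put the missing openers at its beginning and the missing
  closers at its end. The positions of the letters then form an interval
  representation of the relation $<$, in which the elements of $X$ are
  minimal and those of $Y$ are maximal.

  Conversely, given $(P,X,Y)$, represent $P$ by intervals and enlarge them
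  slightly so that all endpoints are distinct. List the endpoints in
  increasing order, omitting the left endpoints of $X$ and the right
  endpoints of $Y$. No relation is lost, because $x<y$ implies
  $x\notin Y$ and $y\notin X$. Hence the rule is surjective.

  Two openers lie in the same block exactly when they are preceded by the
  same closers, and likewise for closers. A word is therefore determined
  by the relative position of each closer and each opener, which is what
  $P$ records. This proves injectivity and also (2). Property (1) is
  immediate. Finally, an element is minimal if and only if it has no
  opener or its opener lies in the first block, and dually for maximal
  elements. This gives (3) and (4).
\end{proof}

We apply the terms tight and proper to words as well. When $Z\neq\eps$, a
\emph{core} is a word that contains all the letters of $Z$, and possibly
some letters of $X\cup Y$, and whose first and last blocks contain only
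letters of $Z$. Its first block necessarily consists of openers and its
last block of closers.

\begin{lemma}\label{lem-core}
  Every proper word has a unique expression
  \begin{equation}\label{eq-core}
    w=F_1F_2\cdots F_i\;c\;G_j\cdots G_2G_1,\qquad i,j\geq0,
  \end{equation}
  with the following properties.
  \begin{enumerate}
  \item For odd $s$, the set $F_s$ consists of closers from $X$ and $G_s$
    of openers from $Y$. For even $s$ it is the other way around. All
    these sets are nonempty.
  \item If $Z\neq\eps$ then $c$ is a core. If $Z=\eps$ then $c$ is empty
    and $i=j$.
  \end{enumerate}
  Conversely, every such expression is a proper word. The word is tight
  and nonempty if and only if $i,j\geq1$.
\end{lemma}

\begin{proof}
  If $Z=\eps$, then by Lemma~\ref{lem-words} the proper words are those
  that are empty, or begin with closers and end with openers. Such a word
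  is tight and has an even number of blocks, and we cut it in the middle.

  Suppose that $Z\neq\eps$. Consider the first block that contains a
  letter of $Z$, which is a block of openers. The sets $F_s$ have to be the
  blocks preceding it, followed by its openers from $Y$ if there are any.
  Symmetrically, the sets $G_s$ are determined by the last block that
  contains a letter of $Z$. What remains is a core. Both sequences of sets
  alternate between closers from $X$ and openers from $Y$.

  For any such pair of alternating sequences, Lemma~\ref{lem-words}(4)
  says that $w$ is proper exactly when $F_1$, if present, consists of
  closers and $G_1$, if present, consists of openers. This is
  condition~(1). A core begins with an opener and ends with a closer, so
  the last claim follows from Lemma~\ref{lem-words}(3).
\end{proof}

Note that $F_i$ may share a block of $w$ with the beginning of the core,
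and $G_j$ with its end. From now on we identify each $F_s$ and $G_s$ with
the corresponding subset of $X$ or $Y$.

\section{The peeling step}\label{sec-peeling}

Let $P$ be a nonempty interval order without isolated elements, and write
its tight word in the form~\eqref{eq-core}. To \emph{peel} $P$, erase two
of the sets according to the following table, in which $(i',j')$ gives the
numbers of sets left on either side of $c$.
$$
\begin{array}{l|l|l}
  \text{case} & \text{erase} & (i',j')\\ \hline
  i\equiv j \pmod 2 & F_i \text{ and } G_j & (i-1,\,j-1)\\
  i\text{ even, } j\text{ odd} & F_{i-1}\text{ and }F_i & (i-2,\,j)\\
  i\text{ odd, } j\text{ even} & G_{j-1}\text{ and }G_j & (i,\,j-2)
\end{array}
$$
In every case one erased set is a subset $A$ of $X$ and the other is a
subset $B$ of $Y$.

\begin{proposition}\label{prop-peel}
  Fix disjoint sets $X$, $Y$ and $Z$, not all empty. The map
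  $$P\mapsto\bigl(A,\,B,\,P-(A\cup B)\bigr)$$
  is a bijection from the tight marked orders $(P,X,Y)$ to the triples
  $(A,B,Q)$ in which $\eps\neq A\subseteq X$, $\eps\neq B\subseteq Y$,
  and $(Q,X\setminus A,Y\setminus B)$ is a proper marked order on the
  remaining elements. The map is natural, and it sends $P^*$ to
  $(B,A,Q^*)$.
\end{proposition}

\begin{proof}
  The erased sets are the innermost ones on their sides of $c$, so the
  sets that remain keep their indices. If $Z=\eps$ then $i=j$, and hence
  $i'=j'$. What is left is therefore again an expression as in
  Lemma~\ref{lem-core}, and so a proper word. By
  Lemma~\ref{lem-words}(1) it is the word of $P-(A\cup B)$.

  The pair $(i',j')$ falls under the same case of the table as $(i,j)$,
  and this lets us reverse the step. Given $(A,B,Q)$, write the word of
  $Q$ as $F_1\cdots F_{i'}\,c\,G_{j'}\cdots G_1$ and proceed as follows.
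  \begin{enumerate}
  \item If $i'$ and $j'$ are both even, put $F_{i'+1}=A$ and
    $G_{j'+1}=B$. If both are odd, put $F_{i'+1}=B$ and $G_{j'+1}=A$.
  \item If $i'$ is even and $j'$ is odd, put $F_{i'+1}=A$ and
    $F_{i'+2}=B$.
  \item If $i'$ is odd and $j'$ is even, put $G_{j'+1}=B$ and
    $G_{j'+2}=A$.
  \end{enumerate}
  In each case the result satisfies the conditions of
  Lemma~\ref{lem-core} and has at least one set on each side of $c$, so
  it is tight. By the uniqueness in that lemma, the two procedures are
  mutually inverse.

  The rule makes no use of the labels, so it is natural. Duality exchanges
  $X$ with $Y$ and $F_s$ with $G_s$. It preserves the first case of the
  table and exchanges the other two.
\end{proof}

\section{Interlocked matrices}\label{sec-matrices}

In the grid $[0,m]^2$, and for $t\in[m]$, let \emph{arm} $t$ be the set
of cells $(s,t)$ with $s<t$. Let \emph{leg} $t$ be the set of cells
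$(t,s)$ with $s<t$. The arms, the legs and the diagonal partition the
grid.

\begin{definition}
  An \emph{interlocked matrix} of order $m\geq0$ on $U$ is a map
  $f\colon U\to[0,m]^2$ whose image meets every arm and every leg. Its
  entry in a cell is the preimage of that cell. Its transpose
  $f^{\mathsf T}$ is obtained by exchanging the two coordinates.
\end{definition}

Let $P$ be an interval order on $U$ and put $P_0=P$. Given $P_t$, let
$C_t$ be its set of isolated elements. If $P_t$ is an antichain, possibly
empty, then stop and put $m=t$. Otherwise peel $P_t-C_t$, call the erased
sets $A_{t+1}$ and $B_{t+1}$, and put
$$P_{t+1}=P_t-(C_t\cup A_{t+1}\cup B_{t+1}).$$
For $x\in U$ define
\begin{align*}
  \row(x)&=\min\{t: x\in\min P_t \text{ or } x\notin P_t\},\\
  \col(x)&=\min\{t: x\in\max P_t \text{ or } x\notin P_t\}.
\end{align*}
Both numbers are at most $m$, since $P_m$ is an antichain. Let
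$\Theta(P)$ be the map $x\mapsto(\row(x),\col(x))$.

\begin{example}\label{ex-running}
  Let $P$ be the order in which the elements $1,\dots,9$ have the
  intervals
  $$[1,1],\ [2,5],\ [1,2],\ [2,3],\ [3,3],\ [4,4],\ [5,5],\ [1,5],\ [3,4].$$
  The steps are as follows, with blocks separated by bars.
  $$
  \begin{array}{c|c|l|c|c|c}
    t & C_t & \text{word of }P_t-C_t & (i,j) & A_{t+1} & B_{t+1}\\ \hline
    0 & \{8\} & 1^+|2^-4^-|3^+|5^-9^-|4^+5^+|6^-|6^+9^+|7^-
      & (2,1) & \{1\} & \{2\}\\
    1 & \eps  & 3^+|5^-9^-|4^+5^+|6^-|6^+9^+|7^-
      & (1,1) & \{3\} & \{7\}\\
    2 & \{9\} & 4^+5^+|6^- & (1,1) & \{4,5\} & \{6\}
  \end{array}
  $$
  Thus $m=3$ and
  $$\Theta(P)=
  \begin{bmatrix}
    \{8\} & \{1\} & \{3\} & \eps \\
    \{2\} & \eps  & \eps  & \{4\}\\
    \{7\} & \eps  & \{9\} & \{5\}\\
    \eps  & \eps  & \{6\} & \eps
  \end{bmatrix}.$$
\end{example}

\begin{theorem}\label{thm-matrices}
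  The map $\Theta$ is a natural bijection from interval orders to
  interlocked matrices. It has the following properties.
  \begin{enumerate}
  \item $\Theta(P^*)=\Theta(P)^{\mathsf T}$.
  \item Row $0$ holds the minimal elements of $P$, and column $0$ holds
    the maximal elements.
  \item The nonempty entries are the twin classes of $P$.
  \item Arm $t$ holds $A_t$, leg $t$ holds $B_t$, and cell $(t,t)$ holds
    $C_t$. The matrix of the suborder $P_t$ is obtained by discarding the
    elements outside $P_t$ and then merging rows $0,\dots,t$ and merging
    columns $0,\dots,t$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Property (2) holds by definition. Naturality and (1) follow from the
  corresponding statements in Proposition~\ref{prop-peel}. We prove that
  $\Theta$ is a bijection by induction on $|U|$. The antichain on $U$ is
  sent to the only matrix of order $0$, which also settles the case
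  $U=\eps$.

  By Proposition~\ref{prop-peel}, the other interval orders on $U$ are in
  bijection with the tuples $(C,A,B,Q,X',Y')$ such that
  \begin{itemize}
  \item $U$ is the disjoint union of $C$, $A$, $B$ and a set $U'$, with
    $A,B\neq\eps$;
  \item $Q$ is an interval order on $U'$;
  \item $X'\subseteq\min Q\setminus\max Q$ and
    $Y'\subseteq\max Q\setminus\min Q$.
  \end{itemize}
  The tuple of $P$ is
  $(C_0,\,A_1,\,B_1,\,P_1,\,U'\cap\min P,\,U'\cap\max P)$.

  Interlocked matrices $f$ of order $m\geq1$ decompose in the same way.
  Let $C$, $A$ and $B$ be the entries in cells $(0,0)$, $(0,1)$ and
  $(1,0)$, so that $A,B\neq\eps$. Let $U'$ be the set of remaining
  elements, and let $X'$ and $Y'$ be its parts in row $0$ and in column
  $0$. Restrict $f$ to $U'$, merge rows $0$ and $1$, merge columns $0$ and
  $1$, and call the result $g\colon U'\to[0,m-1]^2$. For $t\geq1$, arm $t$
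  of $g$ holds the same elements as arm $t+1$ of $f$, and likewise for
  legs. Hence $g$ is interlocked. Furthermore, $X'$ lies in row $0$ of $g$
  and $Y'$ lies in column $0$ of $g$, and both avoid the cell $(0,0)$.
  Conversely, every tuple $(C,A,B,g,X',Y')$ with these properties comes
  from exactly one $f$. On $U'$ it is given by
  \begin{equation}\label{eq-lift}
    f(x)=g(x)+
    \begin{cases}
      (0,1) & \text{if } x\in X',\\
      (1,0) & \text{if } x\in Y',\\
      (1,1) & \text{otherwise.}
    \end{cases}
  \end{equation}

  By induction, $Q\mapsto g=\Theta(Q)$ is a bijection for each $U'$. By
  (2), it matches the conditions on $X'$ and $Y'$ in the two kinds of
  tuple. Composing, we obtain a bijection from the interval orders on $U$
  that are not antichains to the interlocked matrices of positive order.

  This composite is $\Theta$. Indeed, $\Theta(P)$ sends $C_0$, $A_1$ and
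  $B_1$ to $(0,0)$, $(0,1)$ and $(1,0)$. The sequence of suborders of
  $Q=P_1$ is $P_1,P_2,\dots,P_m$. Hence, for $x\in U'$, the row of $x$ in
  $\Theta(P)$ is $0$ if $x\in X'$, and otherwise is one more than its row
  in $\Theta(Q)$. The same holds for columns and $Y'$, and this
  is~\eqref{eq-lift}.

  Iterating the decomposition gives (4). Finally, since $\Theta$ is a
  natural bijection, a transposition of two labels fixes $P$ if and only
  if it fixes $\Theta(P)$. This gives (3).
\end{proof}

When $U\neq\eps$, every row and every column of an interlocked matrix is
nonempty. The rows and the columns then form two ballots, that is, ordered
set partitions, and the theorem takes the following form.

\begin{corollary}
  The interval orders on a nonempty set $U$ are in natural bijection with
  the pairs of ballots $\alpha_0\cdots\alpha_m$ and
  $\beta_0\cdots\beta_m$ of $U$, for $m\geq0$, such that for every
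  $t\in[m]$,
  $$\alpha_t\cap(\beta_0\cup\dots\cup\beta_{t-1})\neq\eps
    \quad\text{and}\quad
    \beta_t\cap(\alpha_0\cup\dots\cup\alpha_{t-1})\neq\eps.$$
  Duality swaps the two ballots.
\end{corollary}

\section{Decomposition as pairs of permutations}\label{sec-permutations}

\begin{definition}
  For $\sigma,\tau\in\sym_m$, the \emph{board} $\Board(\sigma,\tau)$
  consists of the diagonal of $[0,m]^2$ together with, for each
  $t\in[m]$, the $e_t(\sigma)+1$ cells of arm $t$ and the $e_t(\tau)+1$
  cells of leg $t$ that are nearest to the diagonal. In each arm and each
  leg, the cell of the board farthest from the diagonal is a \emph{tip}.
\end{definition}

There are $2m$ tips and $d(\sigma,\tau)=m+1+\inv\sigma+\inv\tau$ other
cells. With the tips drawn solid, the matrix of Example~\ref{ex-running}
lies on the board
$$\Board(312,213)=
\begin{bmatrix}
  \circ   & \bullet & \bullet &         \\
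  \bullet & \circ   & \circ   & \bullet \\
  \bullet & \circ   & \circ   & \circ   \\
          &         & \bullet & \circ
\end{bmatrix}.$$

\begin{theorem}\label{thm-main}
  The interval orders on a finite set $U$ are in natural bijection with
  the triples $(\sigma,\tau,f)$, where $\sigma$ and $\tau$ are arbitrary
  permutations of a common length $m\geq0$ and
  $f\colon U\to\Board(\sigma,\tau)$ is a map whose image contains every
  tip. If $P$ corresponds to $(\sigma,\tau,f)$, then
  \begin{enumerate}
  \item $P^*$ corresponds to $(\tau,\sigma,f^{\mathsf T})$;
  \item $f$ maps exactly the minimal elements to row $0$, and exactly the
    maximal elements to column $0$;
  \item the nonempty fibers of $f$ are the twin classes of $P$;
  \item the number of twin classes of non-isolated minimal elements is
    the number of left-to-right minima of $\sigma$, and the same holds for
    maximal elements and $\tau$.
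  \end{enumerate}
  In particular, there are isomorphisms of species
  $$\I=\sum_{m\geq0}E^{m+1}\prod_{t=1}^m(E^t-1)^2
      =\sum_{m\geq0}\ \sum_{\sigma,\tau\in\sym_m}
       E_+^{2m}\,E^{d(\sigma,\tau)}.$$
\end{theorem}

\begin{proof}
  Let $f$ be an interlocked matrix of order $m$. In each arm take the
  occupied cell farthest from the diagonal. These cells can be any choice
  of one cell per arm, and such choices correspond to inversion tables. So
  there is exactly one $\sigma\in\sym_m$ whose tips they are. The legs
  determine $\tau$ in the same way. Thus there is exactly one pair
  $(\sigma,\tau)$ such that $f$ maps into $\Board(\sigma,\tau)$ and covers
  its tips. Conversely, every map that does so is interlocked.

  The bijection and (1)--(3) now follow from Theorem~\ref{thm-matrices}.
  For $t\geq1$ the cell $(0,t)$ belongs to the board exactly when
  $e_t(\sigma)=t-1$. It is then a tip, and so occupied. This and its
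  transpose give (4).

  The first sum of species describes a matrix by its diagonal, arms and
  legs. The second describes it by its tips and its other cells.
\end{proof}

\begin{corollary}
  Write $d=d(\sigma,\tau)$. The numbers of labeled, unlabeled, and
  primitive unlabeled interval orders on $n$ points are the sums, over all
  $m\leq n/2$ and all $\sigma,\tau\in\sym_m$, of
  $$(2m)!\,h_{n-2m}(d,d+1,\dots,d+2m),\qquad
    \binom{n+d-1}{n-2m},\qquad
    \binom{d}{n-2m},$$
  respectively.
\end{corollary}

\begin{proof}
  In the labeled case read $f(1),\dots,f(n)$ in turn. The tips make their
  first appearances in one of $(2m)!$ orders. Each of the other $n-2m$
  values has $d+k$ possibilities, where $k$ is the number of tips seen
  before it. This gives the first expression.

  An unlabeled order is determined by the sizes of the fibers of $f$.
  After one element is placed on each tip, there remains a multiset of
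  $n-2m$ of the $d+2m$ cells. In the primitive case there remains a subset
  of the $d$ cells that are not tips.
\end{proof}

For $n=4$ the three sums are $1+110+96=207$, $1+10+4=15$ and $0+1+4=5$.

By Theorem~\ref{thm-main}(1), an unlabeled interval order is self-dual
exactly when its matrix of fiber sizes is symmetric. Such orders therefore
have generating function
$$\sum_{m\geq0}\frac1{(1-x)^{m+1}}
  \prod_{t=1}^m\Bigl(\frac1{(1-x^2)^t}-1\Bigr).$$
This is a formula of Jel\'inek~\cite{J}, obtained here by passing to the
fixed points of a symmetry of the general decomposition.

\section{The identities of Andrews and Jel\'inek}\label{sec-AJ}

We now identify all six series in \eqref{eq-AJ1} and \eqref{eq-AJ2} as
weight enumerators of interval orders.

Call a word \emph{reduced} if no two elements of the same type have their
letters in the same blocks. Give the elements of $X$, $Y$ and $Z$ the
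weights $r-1$, $p-1$ and $q-1$, respectively. Let $\Phi(p,r,q)$ be the
total weight of the unlabeled reduced tight words, including the empty
word. Twins in a tight order have the same type, so by
Lemma~\ref{lem-words} these words are the primitive interval orders
without isolated elements.

There are only finitely many unlabeled reduced words with given $|Y|$ and
$|Z|$. We may therefore work in $\mathbb Z[r][[p-1,q-1]]$. Duality shows
that $\Phi(p,r,q)=\Phi(r,p,q)$ as power series in $p-1$, $r-1$ and $q-1$.

\begin{proposition}\label{prop-two-ways}
  We have
  $$p\,\Phi(p,r,q)=\sum_{m\geq0}pq^m(p;q)_m(r;q)_m
    =\sum_{n\geq0}(\tfrac rq)^n(\tfrac1p;\tfrac1q)_n.$$
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm-matrices}, $\Phi$ enumerates the sets of cells of a
  grid $[0,m]^2$ that avoid $(0,0)$ and meet every arm and every leg. A
  cell has weight $r-1$ in row $0$, weight $p-1$ in column $0$, and weight
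  $q-1$ elsewhere. Arm $t$ contributes $rq^{t-1}-1$, leg $t$ contributes
  $pq^{t-1}-1$, and the diagonal contributes $q^m$. This gives the first
  sum.

  For the second sum we use Jel\'inek's recursion~\cite{J}, translated to
  words. Let $\Psi$ be the total weight of the unlabeled reduced words
  that do not begin with an opener. Those that end with a closer have
  total weight $\Psi-\Phi$. The last block of a nonempty reduced tight
  word is a single opener from $Y$, and erasing it is a bijection onto
  these words. Hence
  $$\Phi=1+(p-1)(\Psi-\Phi).$$

  Next take any word counted by $\Psi$, and erase its last block if that
  block consists of closers. At most one element of $X$ disappears, and
  the elements of $Z$ that lose their closers move to $Y$. The result is a
  tight word. In it, each twin class in $Y$ consists of an old element of
  $Y$, a former element of $Z$, or one of each, and these options have
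  total weight $pq-1$. The step is reversible once we record the options
  and whether an element of $X$ disappeared. Hence
  $\Psi=r\,\Phi(pq,r,q)$.

  Together the two equations show that $H(p)=p\,\Phi(p,r,q)$ satisfies
  $$H(p)=1+\tfrac rq\bigl(1-\tfrac1p\bigr)H(pq).$$
  Iterating gives the second sum. The iteration converges because each
  factor $1-p^{-1}q^{-i}$ vanishes at $p=q=1$.
\end{proof}

Setting $r=q$ gives the first equality of \eqref{eq-AJ1}. Applying the
proposition to $\Phi(q,p,q)$, which equals $\Phi(p,q,q)$ by duality, gives
the third member. Setting $r=-q$ gives the first equality of
\eqref{eq-AJ2}. In this case the weight of a minimal element is $-q-1$, so
the enumeration is a signed one. We remark that substituting $E$ for $p$,
$q$ and $r$ recovers Claesson's identity~\eqref{eq-virtual}.

The remaining equality, which contains Bala's conjecture, comes from
another bijection. A \emph{row-Fishburn matrix} is an upper triangular
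matrix of nonnegative integers with no zero row. The empty matrix is
allowed.

\begin{proposition}\label{prop-row}
  Row-Fishburn matrices with entry sum $n$ are in bijection with unlabeled
  interval orders on $n$ points whose elements are colored blue or red,
  all maximal elements being blue. The sum of the last column equals the
  number of blue elements that are minimal or maximal.
\end{proposition}

\begin{proof}
  Apply $\Theta$. Record the number of elements in each cell of column
  $0$, and record the numbers of red and of blue elements in every other
  cell. Leg $t$ gives a nonzero vector of length $2t-1$, arm $t$ gives a
  nonzero vector of length $2t$, and the diagonal gives an arbitrary
  vector of length $2m+1$. Each vector has exactly one coordinate that
  counts blue elements in row $0$ or column $0$. Put that coordinate last,
  and list the others in any fixed order.

  Discard the diagonal vector if it is zero. The remaining vectors are the
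  rows of a row-Fishburn matrix of dimension $2m$ or $2m+1$, and every
  row-Fishburn matrix arises exactly once.
\end{proof}

Give weight $y$ to the blue elements that are minimal or maximal, and
weight $x$ to all other elements. Put $p=1-y$ and $q=1-x$. Counted row by
row, the matrices of Proposition~\ref{prop-row} have total weight
$$\sum_{n\geq0}\prod_{i=0}^{n-1}\bigl(p^{-1}q^{-i}-1\bigr)
  =\sum_{n\geq0}(-1)^n(\tfrac1p;\tfrac1q)_n.$$
The colored orders can instead be counted by their isolated elements and
their other twin classes. By Proposition~\ref{prop-two-ways} they have
total weight
$$p^{-1}\,\Phi\bigl(p^{-1},\,p^{-1}q^{-1},\,q^{-2}\bigr)
  =\sum_{n\geq0}(\tfrac qp)^n(p;q^2)_n.$$
This completes the proof of \eqref{eq-AJ1} and \eqref{eq-AJ2}.

\section{Restriction}\label{sec-restriction}

We close by considering two ways in which one might hope to strengthen
Theorem~\ref{thm-main}.

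The first is to keep the pairs of~\cite{CH} and make the bijection
natural. Relabeling either permutation acts freely on
$\sym_n\times\sym_n$, whereas the antichain is fixed by every relabeling.
Alternatively, one may regard a permutation $\pi$ with
$D(\pi)\subseteq A(\tau)$ as a ballot whose block sizes are prescribed by
$A(\tau)$, and relabel the ballot. There is then one orbit for each
$\tau$. For $n=3$ this gives six orbits, but there are only five unlabeled
interval orders. So neither action admits a natural bijection.

The second concerns restriction. By Theorem~\ref{thm-matrices}(4), our
bijection is compatible with passing to the suborders $P_t$. The ideal
statement would allow any element that is not on a tip to be deleted. The
pair $(\sigma,\tau)$ would then describe a suborder of $P$, and the other
cells would describe independent ways of extending it. This is false, and
not only for our bijection.

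\begin{proposition}
  Let $\Lambda$ be any natural bijection from interval orders to the
  triples of Theorem~\ref{thm-main} that has property \textup{(1)} or
  property \textup{(2)} of that theorem. Then there are an interval order
  $P$ and an element $z$ such that $z$ is not on a tip in $\Lambda(P)$,
  but deleting $z$ from $\Lambda(P)$ does not give $\Lambda(P-\{z\})$.
\end{proposition}

\begin{proof}
  Let $P$ be the order on $\{a,a',b,b',z\}$ in which $a$ and $a'$ are both
  below $b$ and $b'$, and $a<z<b$, with no other relations. Its tight word
  is
  $$a^+\,|\,z^-\,|\,a'^+\,|\,b'^-\,|\,z^+\,|\,b^-,$$
  so it is a primitive interval order. Let $\Lambda(P)=(\sigma,\tau,f)$.
  As in the proof of Theorem~\ref{thm-matrices}, naturality forces the
  fibers to be the twin classes, so $f$ is injective. From
  $2m\leq5\leq(m+1)^2$ we get $m=2$.

  Suppose that $\Lambda$ has property (1). The permutation
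  $\theta=(a\;b)(a'\;b')$ carries $P$ to $P^*$, so
  $f\circ\theta=f^{\mathsf T}$. Since $\theta$ fixes $z$, the cell $f(z)$
  is on the diagonal and is not a tip.

  Suppose instead that $\Lambda$ has property (2). Then $a$ and $a'$ occupy
  the cells $(0,1)$ and $(0,2)$, while $b$ and $b'$ occupy $(1,0)$ and
  $(2,0)$. These are the four tips, so again $f(z)$ is not a tip.

  In both cases, deleting $z$ leaves a triple whose map is injective. But
  $a$ and $a'$ are twins in $P-\{z\}$, so they share a cell in
  $\Lambda(P-\{z\})$.
\end{proof}

We do not know whether compatibility with these deletions can be achieved
if both properties are given up. Nor do we know a simple way of reading
the number of distinct downsets of $P$ from $\Theta(P)$.

\end{document}
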